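\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ntr}{n_{\mathrm{tr}}}
\newcommand{\nb}{n_{\mathrm{b}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}

\title{A short proof of the dimension-free rates\\ for gradient Langevin dynamics in RKHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
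\maketitle

\begin{abstract}
Muzellec, Sato, Massias and Suzuki proved dimension-free guarantees for gradient Langevin dynamics (GLD) and its stochastic version (SGLD) on non-convex problems regularized by an RKHS norm. Their proof goes through the ergodicity of the discrete chain and the weak error theory of stochastic partial differential equations. We give a short proof that needs neither. We follow the free energy of one auxiliary process, which is driven by the gradients and the noise of the algorithm but starts near the optimum. Beyond It\^o calculus, we use only the Bakry--\'Emery and Holley--Stroock criteria. The resulting bounds hold in expectation, are of order $\eta^{1/2}$ in the step size, and require no regularity beyond a Lipschitz gradient.
\end{abstract}

\section*{Introduction}

Adding Gaussian noise to gradient descent allows it to leave local minima. For smooth dissipative objectives on $\mathbb{R}^d$, \citet{RRT} and \citet{XCZG} turned this into non-asymptotic guarantees of global optimization, which degrade quickly as $d$ grows. \citet{MSMS} showed that the dimension disappears when the objective is penalized by the norm of a reproducing kernel Hilbert space (RKHS) and the penalty is treated implicitly.

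Their proof is the only one we know of, and it is long. It establishes a minorization condition for the discrete chain through Gaussian bridges. It then tracks the temperature through the weak error analysis of \citet{BK}, which involves a Poisson equation and Malliavin calculus. Finally, it controls the Gibbs measure by small ball estimates and the Gaussian correlation inequality. SGLD needs a further argument, based on exponential moments and transport inequalities.

The proof given here uses the fact that the theorem is a one-sided bound, up to a constant factor, on a nonnegative smooth function. For such a bound, the discretization error enters only through a \emph{squared} distance. An elementary mean-square estimate for a linear equation then gives the rate $\eta^{1/2}$.

Our tools have been used separately before. The auxiliary process is the ``semilinear integrated counterpart'' of \citet{JK}, with a different initial condition. The entropy computation is that of \citet{VW}. The log-Sobolev inequality comes from a convexification argument found in \citet{DLSS}. By combining them we obtain the following.
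\begin{itemize}
\item One argument proves both main theorems of \citet{MSMS}, for GLD and for SGLD, under either of their dissipativity conditions and with a spectral gap at least as large as theirs.
\item Their assumptions on the second and third derivatives of the objective are not needed.
\item The bounds apply to the expected excess risk, lose nothing in the exponent of the step size, and have a mini-batch error that stays bounded in time.
\end{itemize}

\section{Notation and Framework}

\subsection{Notation and background on RKHS}

Let $\cH$ be a Hilbert space with an orthonormal basis $(f_k)_{k\ge0}$ of eigenfunctions of a kernel $K$, with eigenvalues $\mu_0\ge\mu_1\ge\dots>0$. The RKHS norm is $\norm{x}_{\cH_K}^2=\sum_k\scal{x}{f_k}^2/\mu_k$. For a regularization parameter $\lambda>0$, put
\[
a_k=\lambda/\mu_k,\qquad m=a_0,\qquad Af_k=a_kf_k .
\]
(\citet{MSMS} write $-A$ for this operator.) We denote by $P_N$ the orthogonal projection onto $\cH_N=\mathrm{span}(f_0,\dots,f_N)$. For a random vector or scalar $\xi$, we write $|\xi|_2=(\E\norm{\xi}^2)^{1/2}$.

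\subsection{Algorithm: gradient Langevin dynamics}

Let $L:\cH\to\mathbb{R}$ have a global minimizer $x^*$, and let $\tilde x$ minimize
\[
\cL(x)=L(x)+\tfrac\lambda2\norm{x}_{\cH_K}^2 .
\]
On $\cH_N$, the penalty equals $\frac12\scal{x}{Ax}$. Fix a step size $\eta>0$ and an inverse temperature $\beta>0$, and set $S_\eta=(\Id+\eta A)^{-1}$ and $\sigma=\sqrt{2/\beta}$. GLD is the chain
\begin{equation}\label{eq:gld}
X_0=x_0,\qquad X_{n+1}=S_\eta\big(X_n-\eta\nabla L(X_n)+\sigma\sqrt\eta\,\varepsilon_n\big),
\end{equation}
where the coordinates of all the $\varepsilon_n$ in the basis $(f_k)$ are independent standard Gaussians.

The finite-dimensional versions of \eqref{eq:gld} have the form
\begin{equation}\label{eq:scheme}
Y_0=P_Nx_0,\qquad Y_{n+1}=S_\eta\big(Y_n-\eta g_n+\sigma(W_{(n+1)\eta}-W_{n\eta})\big),
\end{equation}
where $W$ is a standard Brownian motion in $\cH_N$ with increments $\sqrt\eta P_N\varepsilon_n$. \emph{Galerkin GLD} takes $g_n=P_N\nabla L(Y_n)$. When $L=\ntr^{-1}\sum_{i=1}^{\ntr}\ell_i$, \emph{SGLD} takes $g_n=\nb^{-1}\sum_{i\in I_n}P_N\nabla\ell_i(Y_n)$. Here the $I_n$ are uniform subsets of $\{1,\dots,\ntr\}$ of size $\nb$, independent of each other and of $W$.

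\subsection{Assumptions}

Each assumption below is implied by those of \citet{MSMS}.

\begin{assumption}[Eigenvalue decay]\label{as:eig}
There is $c_\mu>0$ such that $\mu_k\le c_\mu(k+1)^{-2}$ for all $k$.
\end{assumption}

\begin{assumption}[Smoothness]\label{as:smooth}
The gradient $\nabla L$ is $M$-Lipschitz on $\cH$, with $M>0$.
\end{assumption}

\begin{assumption}[Dissipativity]\label{as:diss}
Either \textup{(i)} $m>M$ (strict dissipativity), or \textup{(ii)} $\norm{\nabla L}\le B$ on $\cH$ (bounded gradients).
\end{assumption}

For SGLD we strengthen case (ii).

\begin{assumption}\label{as:sgld}
For every $i$, $\norm{\nabla\ell_i}\le B$ on $\cH$.
\end{assumption}

The letter $C$ denotes constants that depend only on $M,\lambda,\mu_0,c_\mu$, and on $\norm{x^*}$ in case (i) or $B$ in case (ii). In particular, they do not depend on $\beta,\eta,n$ or $N$.

\section{Main Result}

The speed of convergence is governed by
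\begin{equation}\label{eq:gap}
\Lambda_0=\begin{cases}m-M&\text{in case (i)},\\[2pt] \frac m2\,e^{-\beta B^2/m}&\text{in case (ii)},\end{cases}
\qquad\qquad \Lambda_\eta=\frac{\Lambda_0}{1+\eta m}.
\end{equation}
Note that $\Lambda_\eta\le\Lambda_0\le m$.

\begin{theorem}[GLD]\label{thm:gld}
Under Assumptions \ref{as:eig}--\ref{as:diss}, let $\norm{x_0}\le1$ and $0<\eta\le1\le\beta$. For all $n\ge0$,
\[
\E L(X_n)-L(x^*)\le\Theta_n:=2\big(L(\tilde x)-L(x^*)\big)+\lambda\norm{\tilde x}_{\cH_K}^2+\frac4\beta\sqrt{\frac{c_\mu M}{\lambda}}
+C\Big(e^{-\Lambda_\eta\eta n}+\frac{\sqrt\eta}{\Lambda_0}\Big).
\]
\end{theorem}

\begin{theorem}[SGLD]\label{thm:sgld}
If Assumption \ref{as:sgld} also holds, then for all $n$ and $N$ the SGLD iterates satisfy
\[
\E L(Y_n)-L(x^*)\le2\Theta_n+C\mu_{N+1}+2B^2\,\frac{\ntr-\nb}{\nb(\ntr-1)}\,\min\Big\{n\eta,\frac1{\Lambda_0}\Big\}.
\]
\end{theorem}

Markov's inequality turns these bounds into the two main theorems of \citet[Section 2 of the arXiv version]{MSMS}, which we now state. Let $c_\beta=1$ in case (i) and $c_\beta=\sqrt\beta$ in case (ii).

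\begin{corollary}[The theorems of Muzellec et al.]\label{cor:main}
Under Assumptions \ref{as:eig}--\ref{as:diss}, let $\norm{x_0}\le1$, $\beta\ge\eta>0$, $\kappa\in(0,1/4)$ and $\delta\in(0,1)$. Let $(\Lambda^*_s)_{s\ge0}$ be any positive numbers with $\Lambda^*_s\le\Lambda_s$ for $s\le1$, and put
\[
\Xi_n=L(\tilde x)-L(x^*)+e^{-\Lambda^*_\eta(\eta n-1)}+\frac{c_\beta}{\Lambda^*_0}\eta^{1/2-\kappa}
+\frac1\beta\Big(\sqrt{\tfrac{2M}{\lambda}}+1\Big)+\lambda\Big(\frac{\norm{\tilde x}_{\cH_K}}{\sqrt\beta}+\norm{\tilde x}_{\cH_K}^2\Big).
\]
Then $\mathbb{P}(L(X_n)-L(x^*)>\delta)\le C\,\Xi_n/\delta$. Under Assumption \ref{as:sgld}, SGLD satisfies
\[
\mathbb{P}\big(L(Y_n)-L(x^*)>\delta\big)\le\frac C\delta\Big(\Xi_n+\frac{c_\beta}{\Lambda^*_0}\mu_{N+1}^{1/2-\kappa}+r_n^{1/2}+r_n^{1/4}\Big),
\qquad r_n=\frac{n\beta\eta(\ntr-\nb)}{\nb(\ntr-1)}.
\]
\end{corollary}

The three statements are proved in Appendix \ref{app:main}. The spectral gaps of \citet{MSMS} are admissible in the corollary. In case (i), their $\Lambda^*_\eta$ equals $\Lambda_\eta$. In case (ii), they state a gap of order $e^{-O(\beta)}$. The value produced by their proof is at most $\frac18\min\{m,1\}\,e^{-\beta B^2(1+m^{-2})}$, which is smaller than $\Lambda_\eta$ for $\eta\le1$.

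\paragraph{Proof scheme}
We analyze \eqref{eq:scheme} on $\cH_N$ and let $N\to\infty$ at the end. One would like to follow the relative entropy of $Y_n$ with respect to the Gibbs measure, but it diverges with $N$. Already for $L=0$, the $k$-th stationary variance of the scheme is too small by a factor $1+\eta a_k/2$. We follow instead the process
\begin{equation}\label{eq:aux}
\dd U_t=-\big(AU_t+g_{\lfloor t/\eta\rfloor}\big)\dd t+\sigma\,\dd W_t,\qquad
U_0\sim\mathcal{N}\big(P_N\tilde x,\ \beta^{-1}(A+M\,\Id)^{-1}\big)
\end{equation}
in $\cH_N$, where $U_0$ is independent of $W$ and of the mini-batches. The vectors $g_n$ are those computed by the algorithm, so \eqref{eq:aux} is linear in $U$ and forgets $U_0$ at rate $m$. This is why we may start it near the optimum.

Let $\rho_t$ be the law of $U_t$, and let $\nu=\mathcal{N}(0,(\beta A)^{-1})$ on $\cH_N$. The \emph{free energy} of a law $\rho$ is
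\[
\cF(\rho)=\int L\,\dd\rho+\beta^{-1}\KL(\rho\,\|\,\nu)\ \ge\ \int L\,\dd\rho .
\]
To pass from $U$ to $Y$ we use the smoothness inequality
\begin{equation}\label{eq:descent}
L(y)\le L(u)+\scal{\nabla L(u)}{y-u}+\tfrac M2\norm{y-u}^2 .
\end{equation}
The choice $y=u-\nabla L(u)/M$ gives the familiar bound $\norm{\nabla L(u)}^2\le2M(L(u)-L(x^*))$. Young's inequality in \eqref{eq:descent} then yields, for all $u,y\in\cH$,
\begin{equation}\label{eq:self}
L(y)-L(x^*)\le2\big(L(u)-L(x^*)\big)+M\norm{y-u}^2 .
\end{equation}
Taking $y=Y_n$ and $u=U_{n\eta}$, we obtain
\begin{equation}\label{eq:decomp}
\E L(Y_n)-L(x^*)\le M\,\E\norm{U_{n\eta}-Y_n}^2+2\big[\cF(\rho_{n\eta})-\cF(\rho_0)\big]+2\big[\cF(\rho_0)-L(x^*)\big].
\end{equation}
The next three sections bound these three terms. They assume the hypotheses of Theorem \ref{thm:gld}, and apply both to Galerkin GLD and, under Assumption \ref{as:sgld}, to SGLD.

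\section{Bounding the First Term: Distance to the Auxiliary Process}

For the first term, we only need to know that the gradients are bounded in mean square.

\begin{lemma}\label{lem:apriori}
We have $\norm{\tilde x}_{\cH_K}\le C$ and $G:=\sup_n|g_n|_2\le C$.
\end{lemma}

\begin{proposition}\label{prop:track}
Let $\theta=(1+\eta m)^{-1}$. For all $n\ge0$ and $t\in[n\eta,(n+1)\eta]$,
\[
\E\norm{U_t-Y_n}^2\le C\big(\theta^{2n}+\sqrt\eta\big).
\]
\end{proposition}

Both are proved in Appendix \ref{app:track}. The gradients and the noise cancel when \eqref{eq:scheme} is subtracted from \eqref{eq:aux}. In each coordinate, the error is then a weighted average of increments over at most one step, so it does not accumulate.

\section{Second Term: Growth of the Free Energy}

Let $\pi\propto e^{-\beta L}\nu$ be the Gibbs measure on $\cH_N$. Its density is proportional to $e^{-\beta\cL}$, and
\begin{equation}\label{eq:gibbs}
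\cF(\rho)-\cF(\pi)=\beta^{-1}\KL(\rho\,\|\,\pi).
\end{equation}
A probability measure $p$ on $\mathbb{R}^d$ satisfies the log-Sobolev inequality $\mathrm{LSI}(\alpha)$ if
\[
\KL(\rho\,\|\,p)\le\frac1{2\alpha}\int\Big\lVert\nabla\log\frac{\dd\rho}{\dd p}\Big\rVert^2\dd\rho
\]
for every probability measure $\rho$ such that $\dd\rho/\dd p$ is positive and locally Lipschitz. We use two classical facts.
\begin{itemize}
\item[(BE)] If $V:\mathbb{R}^d\to\mathbb{R}$ and $V-\frac\alpha2\norm{\cdot}^2$ is convex, with $\alpha>0$, then $p\propto e^{-V}$ satisfies $\mathrm{LSI}(\alpha)$ (\citealp{BE}; see \citealp{BL} for non-smooth $V$).
\item[(HS)] If $p$ satisfies $\mathrm{LSI}(\alpha)$ and $0\le\varphi\le D$, then the probability measure proportional to $e^{\varphi}p$ satisfies $\mathrm{LSI}(\alpha e^{-D})$ \citep{HS}.
\end{itemize}

\begin{lemma}\label{lem:lsi}
For every $N$, the measure $\pi$ satisfies $\mathrm{LSI}(\beta\Lambda_0)$.
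\end{lemma}

The process $U$ is the Langevin diffusion for $\pi$, up to the drift error $g_{\lfloor t/\eta\rfloor}-P_N\nabla L(U_t)$. Only the square of this error can raise the free energy, and by Lemma \ref{lem:lsi} its effect fades at rate $\Lambda_0$.

\begin{proposition}\label{prop:energy}
Let $v=\sup_n\E\norm{g_n-P_N\nabla L(Y_n)}^2$. For all $n\ge0$,
\[
\cF(\rho_{n\eta})-\cF(\rho_0)\le C\Big(e^{-\Lambda_\eta\eta n}+\frac{\sqrt\eta}{\Lambda_0}\Big)+v\min\Big\{n\eta,\frac1{\Lambda_0}\Big\}.
\]
\end{proposition}

See Appendix \ref{app:energy} for both proofs.

\section{Third Term: Free Energy of the Initial Gaussian}

Since $\rho_0$ is Gaussian, the last term needs no concentration estimate for $\pi$.

\begin{proposition}\label{prop:init}
We have
\[
\cF(\rho_0)\le\cL(P_N\tilde x)+\frac1{2\beta}\sum_{k\le N}\log\Big(1+\frac M{a_k}\Big)\le\cL(P_N\tilde x)+\frac2\beta\sqrt{\frac{c_\mu M}\lambda}.
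\]
\end{proposition}

The computation, given in Appendix \ref{app:init}, is the one behind regret bounds for Gaussian priors \citep{KN}.

\section{Error Bound for the Galerkin Approximation and Stochastic Gradient}

Insert Propositions \ref{prop:track}, \ref{prop:energy} and \ref{prop:init} into \eqref{eq:decomp}. Since $\Lambda_0\le m$, we have
\begin{equation}\label{eq:theta}
0<\theta=1-\frac{\eta m}{1+\eta m}\le1-\eta\Lambda_\eta\le e^{-\eta\Lambda_\eta},
\end{equation}
and the bound on the first term is absorbed by the bound on the second. Hence
\begin{equation}\label{eq:master}
\E L(Y_n)-L(x^*)\le2\big(\cL(P_N\tilde x)-L(x^*)\big)+\frac4\beta\sqrt{\frac{c_\mu M}\lambda}
+C\Big(e^{-\Lambda_\eta\eta n}+\frac{\sqrt\eta}{\Lambda_0}\Big)+2v\min\Big\{n\eta,\frac1{\Lambda_0}\Big\}.
\end{equation}
The truncation enters through $\cL(P_N\tilde x)$. We have $\norm{P_N\tilde x}_{\cH_K}\le\norm{\tilde x}_{\cH_K}$ and $\norm{\tilde x-P_N\tilde x}^2\le\mu_{N+1}\norm{\tilde x}_{\cH_K}^2$, so \eqref{eq:self} and Lemma \ref{lem:apriori} give
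\begin{equation}\label{eq:galerkin}
\cL(P_N\tilde x)-L(x^*)\le2\big(\cL(\tilde x)-L(x^*)\big)+C\mu_{N+1}.
\end{equation}
The mini-batches enter through $v$, which is zero for Galerkin GLD. For SGLD, condition on $Y_n$. Then $g_n$ is the mean of a sample drawn without replacement from $\ntr$ vectors of norm at most $B$, whose average is $P_N\nabla L(Y_n)$. The variance formula for such a sample gives
\begin{equation}\label{eq:variance}
v\le B^2\,\frac{\ntr-\nb}{\nb(\ntr-1)}.
\end{equation}

\section{Other Related Work}

\citet{KS} and \citet{NRRV} derive optimization guarantees from entropy bounds in the style of \citet{VW}, including for inexact gradients. Their bounds depend on the dimension. \citet{FMZ}, in the convex case, and \citet{HDZZ}, under a log-Sobolev inequality, obtain dimension-independent sampling rates for algorithms that integrate the Gaussian part of the dynamics exactly. \citet{Brehier} modifies the semi-implicit scheme so that it preserves the Gaussian invariant law. We keep the scheme \eqref{eq:gld}, and exact integration appears only in the analysis.

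\citet{JK} start the process \eqref{eq:aux} at the same point as the scheme, and use it with the Kolmogorov equation to prove weak error bounds on finite time intervals. The stability of log-Sobolev inequalities under Lipschitz perturbations goes back to \citet{AS}. Reducing it to (BE) and (HS) is known as Miclo's trick, whose usual form gives a constant that depends on the dimension \citep[Lemma 2.1]{BGMZ}. Case (ii) of Lemma \ref{lem:lsi} is known: \citet[Section 6]{DLSS} obtain the same constant with a convex envelope. We include a proof because it is short.

\section*{Conclusion and Future Work}

The rates of \citet{MSMS} follow from a linear error estimate, an entropy inequality and a Gaussian integral. Assumption \ref{as:eig} serves only to bound the sums of $1/a_k$, $\min\{\eta,1/a_k\}$ and $\log(1+M/a_k)$. The same proof therefore covers $\mu_k\le c_\mu(k+1)^{-p}$ for every $p>1$, with $\eta^{1-1/p}$ in place of $\sqrt\eta$, with $(c_\mu M/\lambda)^{1/p}$ in place of $\sqrt{c_\mu M/\lambda}$, and with constants that depend on $p$.

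Our argument bypasses, and does not reprove, two intermediate results of that paper: the geometric ergodicity of the chain, and the two-sided weak error bound for general test functions. It would be interesting to know whether they have equally short proofs.

\appendix

\section{Proof of Main Result: Theorems \ref{thm:gld} and \ref{thm:sgld} and Corollary \ref{cor:main}}\label{app:main}

\begin{proof}[Proof of Theorems \ref{thm:gld} and \ref{thm:sgld}]
Theorem \ref{thm:sgld} follows from \eqref{eq:master}, \eqref{eq:galerkin} and \eqref{eq:variance}.

For Theorem \ref{thm:gld}, apply \eqref{eq:master} to Galerkin GLD, fix $n$, and let $N\to\infty$. Almost surely $S_\eta\varepsilon_j\in\cH$ for all $j$, because $\sum_k(1+\eta a_k)^{-2}<\infty$. The projections $P_N$ commute with $S_\eta$ and converge strongly to $\Id$, and $\nabla L$ is continuous. By induction on $n$, it follows that $Y_n\to X_n$ almost surely. Also $\cL(P_N\tilde x)\to\cL(\tilde x)$. Fatou's lemma, applied to $L(Y_n)-L(x^*)\ge0$, concludes the proof.
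\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\beta<1$, then $\Xi_n\ge1$. If $\beta\ge1$ and $\eta>1$, then $\Xi_n\ge1/m$. In these cases both claims are trivial, and so is the second one when $r_n>1$. Otherwise, apply Markov's inequality to Theorems \ref{thm:gld} and \ref{thm:sgld}. A termwise comparison gives $\Theta_n\le C\,\Xi_n$. Since $c_\beta/\Lambda_0^*\ge1/m$ and $\mu_{N+1}\le\mu_0$, we have $\mu_{N+1}\le Cc_\beta\mu_{N+1}^{1/2-\kappa}/\Lambda^*_0$. The last term of Theorem \ref{thm:sgld} is at most $2B^2r_n/\beta\le2B^2r_n^{1/2}$.
\end{proof}

\section{Proof of Lemma \ref{lem:apriori} and Proposition \ref{prop:track}}\label{app:track}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Since $\cL(\tilde x)\le\cL(0)$, we have $\frac\lambda2\norm{\tilde x}_{\cH_K}^2\le L(0)-L(\tilde x)$. The right side is at most $\frac M2\norm{x^*}^2$, and in case (ii) it is at most $B\sqrt{\mu_0}\norm{\tilde x}_{\cH_K}$. This proves the first claim. In case (ii) we also have $G\le B$.

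In case (i), let $Z_n$ solve \eqref{eq:scheme} with zero gradients and $Z_0=0$. Its $k$-th coordinate is centered, with variance at most $\sigma^2\eta\sum_{j\ge1}(1+\eta a_k)^{-2j}\le1/a_k$. Put $d_n=|Y_n-Z_n|_2$ and $b=\norm{x^*}+(\sum_k1/a_k)^{1/2}$. Since $\nabla L(x^*)=0$ and $Y_{n+1}-Z_{n+1}=S_\eta(Y_n-Z_n-\eta g_n)$,
\[
|g_n|_2\le M(d_n+b),\qquad(1+\eta m)\,d_{n+1}\le d_n+\eta M(d_n+b).
\]
By induction $d_n\le\max\{1,Mb/(m-M)\}$, so $G\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:track}]
We first remove the initial conditions. For $t\ge n\eta$, the operators $e^{-tA}$ and $S_\eta^n$ have norm at most $\theta^n$. Moreover $\norm{Y_0}\le1$ and $\E\norm{U_0}^2\le\norm{\tilde x}^2+\sum_k1/a_k\le C$. Hence $\E\norm{e^{-tA}U_0-S_\eta^nY_0}^2\le C\theta^{2n}$.

It remains to compare $U_t-e^{-tA}U_0$ with $Y_n-S_\eta^nY_0$, which solve \eqref{eq:aux} and \eqref{eq:scheme} from zero. Fix $k\le N$, let $u_t$ and $y_n$ be their $k$-th coordinates, and put $a=a_k$ and $\tau=\min\{\eta,1/a\}$. For $s\le t$,
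\[
u_t-e^{-a(t-s)}u_s=\int_s^te^{-a(t-r)}\scal{f_k}{-g_{\lfloor r/\eta\rfloor}\,\dd r+\sigma\,\dd W_r}.
\]
By Minkowski's inequality and It\^o's isometry, the right side has $|\cdot|_2$-norm at most $Gl+\sigma\sqrt l$, where $l=\min\{t-s,1/a\}$. Taking $s=0$ shows that $|u_t|_2\le G/a+\sigma/\sqrt a$ for all $t$. For $0\le t-s\le\eta$ we have $1-e^{-a(t-s)}\le a\tau\le1$, and so
\[
|u_t-u_s|_2\le a\tau\Big(\frac Ga+\frac\sigma{\sqrt a}\Big)+G\tau+\sigma\sqrt\tau\le\omega:=2(G+\sigma)\sqrt\tau .
\]

Let $\Delta_n=u_{n\eta}-y_n$. Integrate \eqref{eq:aux} over one step and subtract \eqref{eq:scheme} multiplied by $S_\eta^{-1}$. The gradient and the noise cancel, leaving
\[
(1+\eta a)\Delta_{n+1}=\Delta_n+a\int_{n\eta}^{(n+1)\eta}\big(u_{(n+1)\eta}-u_t\big)\dd t .
\]
Thus $(1+\eta a)|\Delta_{n+1}|_2\le|\Delta_n|_2+\eta a\,\omega$. As $\Delta_0=0$, we get $|\Delta_n|_2\le\omega$ for all $n$. Therefore $|u_t-y_n|_2\le2\omega$ for $t\in[n\eta,(n+1)\eta]$. To finish, square this bound and sum over $k$, using $G+\sigma\le C$ and
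\[
\sum_k\min\Big\{\eta,\frac1{a_k}\Big\}\le\int_0^\infty\min\Big\{\eta,\frac{c_\mu}{\lambda r^2}\Big\}\dd r=2\sqrt{\frac{c_\mu\eta}\lambda}.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:lsi} and Proposition \ref{prop:energy}}\label{app:energy}

In this appendix, functions are restricted to $\cH_N$ and gradients are taken in $\cH_N$. In particular, $\nabla L$ stands for $P_N\nabla L$.

\begin{proof}[Proof of Lemma \ref{lem:lsi}]
In case (i), $\cL$ is $(m-M)$-strongly convex and (BE) applies. In case (ii), define
\[
\bar L(x)=\sup_{y\in\cH_N}\Big\{L(y)-\frac m4\norm{y-x}^2\Big\}.
\]
Since $L$ is $B$-Lipschitz, $0\le\bar L-L\le\sup_{r\ge0}(Br-mr^2/4)=B^2/m$. The function $\bar L+\frac m4\norm{\cdot}^2$ is a supremum of affine functions, hence convex. So $\bar L(x)+\frac12\scal x{Ax}$ is $\frac m2$-strongly convex. By (BE), the probability measure proportional to $e^{-\beta\bar L}\nu$ satisfies $\mathrm{LSI}(\beta m/2)$. Now apply (HS) with $\varphi=\beta(\bar L-L)$.
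\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
\emph{The density of $U_t$.} Write $U_t=e^{-tA}U_0+R_t$. The process $R$ and the vectors $g_j$ are independent of $U_0$. They have moments of all orders, bounded on bounded time intervals, because the gradients grow at most linearly. Let $\gamma_t$ be the density of the nondegenerate Gaussian $e^{-tA}U_0$, which solves $\partial_t\gamma_t=\dive(\gamma_tAx)$. Then $U_t$ has the positive density $\rho_t(x)=\E\gamma_t(x-R_t)$. Apply It\^o's formula to $\gamma_t(x-R_t)$ for fixed $x$ and take expectations. For $t\in[j\eta,(j+1)\eta]$, this gives
\begin{equation}\label{eq:fp}
\partial_t\rho_t=\dive\big(\rho_t\,(Ax+\bar g_t)+\beta^{-1}\nabla\rho_t\big),\qquad
\bar g_t(x)=\frac{\E[g_j\gamma_t(x-R_t)]}{\rho_t(x)}=\E[g_j\mid U_t=x].
\end{equation}
By the moment bounds, $\rho_t$, $\rho_t\bar g_t$ and their derivatives in $x$ decay faster than any power of $\norm x$, uniformly on this interval. By Jensen's inequality, $|\log\rho_t|$ grows at most quadratically, again uniformly, and $\nabla\log\rho_t$ and $\bar g_t$ belong to $L^2(\rho_t)$. These facts justify the differentiation and the integration by parts below.

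\emph{Dissipation.} Let $h(t)=\cF(\rho_t)-\cF(\pi)\ge0$. Up to an additive constant, $h(t)=\int(\cL+\beta^{-1}\log\rho_t)\rho_t\,\dd x$. Put
\[
w_t=\nabla\cL+\beta^{-1}\nabla\log\rho_t=\beta^{-1}\nabla\log(\rho_t/\pi).
\]
Equation \eqref{eq:fp} reads $\partial_t\rho_t=\dive(\rho_t(w_t+\bar g_t-\nabla L))$. By \eqref{eq:gibbs} and Lemma \ref{lem:lsi}, $\E\norm{w_t(U_t)}^2\ge2\Lambda_0h(t)$. Hence
\begin{align*}
h'(t)&=-\E\norm{w_t(U_t)}^2-\E\scal{w_t(U_t)}{g_j-\nabla L(U_t)}\\
&\le-\tfrac12\E\norm{w_t(U_t)}^2+\tfrac12\E\norm{g_j-\nabla L(U_t)}^2\\
&\le-\Lambda_0h(t)+M^2\,\E\norm{U_t-Y_j}^2+v .
\end{align*}

\emph{Integration.} The function $h$ is continuous and $h(0)\ge0$. Gr\"onwall's lemma and Proposition \ref{prop:track} give
\[
h(n\eta)-h(0)\le\int_0^{n\eta}e^{-\Lambda_0(n\eta-t)}\big(C\theta^{2\lfloor t/\eta\rfloor}+C\sqrt\eta+v\big)\dd t .
\]
The last two summands contribute at most $(C\sqrt\eta+v)\min\{n\eta,1/\Lambda_0\}$. By \eqref{eq:theta}, we have $\theta^{2j}\le e^{-\Lambda_\eta\eta j}\theta^j$ and $\eta\Lambda_\eta<1$. The first summand therefore contributes at most
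\[
C\eta\sum_{j<n}e^{-\Lambda_\eta\eta(n-1-j)}\theta^{2j}\le Ce^{-\Lambda_\eta\eta(n-1)}\frac\eta{1-\theta}\le Ce^{1-\Lambda_\eta\eta n}\Big(1+\frac1m\Big).\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:init}}\label{app:init}

\begin{proof}
Let $z=P_N\tilde x$. Inequality \eqref{eq:descent} at $u=z$ and the formula for the relative entropy of two Gaussians give
\begin{align*}
\int L\,\dd\rho_0&\le L(z)+\frac1{2\beta}\sum_{k\le N}\frac M{a_k+M},\\
\frac1\beta\KL(\rho_0\,\|\,\nu)&=\frac12\scal z{Az}+\frac1{2\beta}\sum_{k\le N}\Big[\log\Big(1+\frac M{a_k}\Big)-\frac M{a_k+M}\Big].
\end{align*}
Their sum is the first inequality. For the second, Assumption \ref{as:eig} yields
\[
\sum_k\log\Big(1+\frac M{a_k}\Big)\le\int_0^\infty\log\Big(1+\frac{c_\mu M}{\lambda r^2}\Big)\dd r
=\sqrt{\frac{c_\mu M}\lambda}\int_0^\infty\frac{2\,\dd r}{1+r^2}\le4\sqrt{\frac{c_\mu M}\lambda}.\qedhere
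\]
\end{proof}

\end{document}
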